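\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\one}{\bm{1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Spectral extremal graphs in the linear range:\\ Friendship graphs and intersecting cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F_{k,r+1}$ consist of $k$ copies of $K_{r+1}$ sharing exactly one vertex, so that $F_k=F_{k,3}$ is the friendship graph. The $n$-vertex $F_{k,r+1}$-free graphs of maximum spectral radius are known when $n$ is very large; for $F_k$ the known range is $n=\Omega(k^4)$. We solve the problem for all $k,r\ge2$ and $n\ge 7r^3k$, a range whose dependence on $k$ is optimal.
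\begin{itemize}
\item Every spectral extremal graph is a complete $r$-partite graph with one explicit graph placed inside a part. We determine the part sizes, which are unbalanced in general.
\item Cioab\u{a}, Feng, Tait and Zhang proved that, for large $n$, the spectral extremal $F_k$-free graphs also have the maximum number of edges. We show that this does not extend to $n$ linear in $k$. For $k\ge15$, the last order at which it fails is $4k^2-2k-4$ if $k$ is odd, and $4k^2-4k-4$ if $k$ is even.
\item The formula of Chen, Gould, Pfender and Wei for the Tur\'an number of $F_{k,r+1}$ holds for $n\ge7r^3k$, in place of $n\ge16k^3(r+1)^8$.
\end{itemize}
As Chen, Li and Tang do for books in Nosal graphs, we start from a vertex of maximum Perron weight. We then write an exact identity for the spectral surplus, and charge surplus edges to missing pairs.
\end{abstract}

\section{Introduction}

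All graphs are finite and simple. We write $e(G)$, $\Delta(G)$, $\nu(G)$ and $\lambda(G)$ for the size, maximum degree, matching number and adjacency spectral radius of $G$. The Tur\'an graph $T_{n,r}$ is the balanced complete $r$-partite graph on $n$ vertices. An $n$-vertex $F$-free graph is \emph{edge extremal} if it has the largest possible number $\ex(n,F)$ of edges, and \emph{spectral extremal} if it has the largest possible spectral radius.

For $k,r\ge2$, let $F_{k,r+1}$ be the union of $k$ copies of $K_{r+1}$ that share one vertex and are otherwise disjoint. The graph $F_k:=F_{k,3}$ is the \emph{friendship graph}. Put
\[
f(k):=\begin{cases}k^2-k&\text{if $k$ is odd},\\ k^2-\frac32k&\text{if $k$ is even}.\end{cases}
\]
Erd\H{o}s, F\"uredi, Gould and Gunderson \cite{EFGG} proved that $\ex(n,F_k)=\lfloor n^2/4\rfloor+f(k)$ for $n\ge50k^2$, and conjectured that $n\ge4k$ is enough. Chen, Gould, Pfender and Wei \cite{CGPW} showed that $\ex(n,F_{k,r+1})=e(T_{n,r})+f(k)$ for $n\ge16k^3(r+1)^8$.

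On the spectral side, Cioab\u{a}, Feng, Tait and Zhang \cite{CFTZ} proved that for fixed $k$ and sufficiently large $n$, every spectral extremal graph for $F_k$ is edge extremal. Zhai, Liu and Xue \cite{ZLX} then identified this graph. Desai, Kang, Li, Ni, Tait and Wang \cite{DKLNTW} extended the first result to $F_{k,r+1}$; see \cite{MLZ} for the extremal graph and \cite{WKX} for a general theorem of this kind. These results all require $n$ to be sufficiently large. Two papers address how small $n$ can be. Li, Lu and Peng \cite{LLP} treated $F_2$ for every $n\ge7$. Li, Feng and Peng \cite{LFP} avoided the triangle removal lemma and proved the theorem of \cite{CFTZ} for $n\ge(21k)^4$, which is the best range known to us for general $k$. The linear range conjectured in \cite{EFGG} leads to the following question.

\begin{problem}\label{prob}
Which graphs are spectral extremal for $F_k$ when $n$ is only linear in $k$? Is there a constant $C$ such that they are edge extremal whenever $n\ge Ck$? If not, from which order on are they edge extremal?
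\end{problem}

In this paper, we answer Problem~\ref{prob} and its analogue for intersecting cliques. We determine all spectral extremal graphs for $n\ge7r^3k$ (Theorem~\ref{thm:main}). No constant $C$ as above exists, and for $F_k$ we find the exact threshold (Corollaries~\ref{cor:general} and~\ref{cor:friend}). The same argument gives the Tur\'an number in the linear range (Theorem~\ref{thm:turan}).

\subsection{The spectral extremal graphs}

Throughout, $s:=k-1$. We call a graph $H$ \emph{admissible} if $\Delta(H)\le s$ and $\nu(H)\le s$. Let $K(H;n_1,\dots,n_r)$ be the complete $r$-partite graph with parts of sizes $n_1,\dots,n_r$, with a copy of $H$ added inside the first part. Isolated vertices of $H$ play no role and are ignored.

We single out one admissible graph $H_k$ with $f(k)$ edges; it is the graph found in \cite{ZLX}. For odd $k$, let $H_k$ be two disjoint copies of $K_k$. For even $k$, take disjoint cliques on $\{w_0\}\cup X$ and on $Y$, where $|X|=k-2$ and $|Y|=k$. Delete from $Y$ a star with $\frac{k-2}2$ edges. Join its center to one half of $X$, and join its leaves by a matching to the other half. In the resulting graph $H_k$, the vertex $w_0$ has degree $s-1$ and the other $2s$ vertices have degree $s$.

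For an admissible graph $H$ and a real number $\lambda>s$, define
\[
c_H(\lambda):=\sum_{\ell\ge1}\frac{W_\ell(H)}{\lambda^{\ell}},\qquad c_k(\lambda):=c_{H_k}(\lambda),
\]
where $W_\ell(H)$ is the number of walks of length $\ell$ in $H$. For odd $k$, we have $c_k(\lambda)=\frac{2f(k)}{\lambda-s}$. For even $k$, this formula holds up to a small error given in Lemma~\ref{lem:formula}.

\begin{theorem}\label{thm:main}
Let $k,r\ge2$ and $n\ge7r^3k$. An $n$-vertex graph $G$ is spectral extremal for $F_{k,r+1}$ if and only if $G=K(H_k;n_1,\dots,n_r)$, where all $n_i\ge2k$ and any two of the numbers
\[
n_1+c_k(\lambda(G)),\quad n_2,\quad\dots,\quad n_r
\]
differ by at most $1$.
\end{theorem}

\begin{remark}
The complete graph $K_n$ is $F_{k,r+1}$-free for $n\le rk$, so the dependence on $k$ cannot be improved. The theorem says that $H_k$ acts like $c_k(\lambda)$ extra vertices in its part, and that the parts are balanced after this correction. For fixed $r$, the correction has order $k^2/n$. It is invisible when $k$ is fixed and $n\to\infty$, but it has order $k$ when $n$ is linear in $k$.
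\end{remark}

\subsection{The threshold for edge extremality}

Theorem~\ref{thm:main} shows that the results of \cite{CFTZ,DKLNTW} begin to hold when $n$ has order $k^2$.

\begin{corollary}\label{cor:general}
Let $k,r\ge2$ and $n\ge7r^3k$.
\begin{itemize}
\item[\rm(a)] If $(1-\frac1r)n\ge2k^2$, then the unique spectral extremal graph for $F_{k,r+1}$ is $T_{n,r}$ with $H_k$ added inside a smallest part. It is edge extremal.
\item[\rm(b)] If $(1-\frac1r)n\le k^2-2k$, then no spectral extremal graph for $F_{k,r+1}$ is edge extremal.
\end{itemize}
\end{corollary}

For friendship graphs we obtain the exact transition, which depends on the parity of $n$.

\begin{corollary}\label{cor:friend}
Let $k\ge2$ and $n\ge56k$. If
\[
n\ge\begin{cases}4f(k)+2k-2&\text{for even $n$},\\ 2f(k)+2k-3&\text{for odd $n$},\end{cases}
\]
then $K(H_k;\lfloor n/2\rfloor,\lceil n/2\rceil)$ is the unique spectral extremal graph for $F_k$, and it is edge extremal. Otherwise, no spectral extremal graph for $F_k$ is edge extremal.
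\end{corollary}

For $k\ge15$ we have $4f(k)+2k-4\ge56k$. So $4f(k)+2k-4$ is exactly the largest order at which the conclusion of Cioab\u{a}, Feng, Tait and Zhang fails.

\subsection{The Tur\'an number of intersecting cliques}

Most of our argument also works with constant weights. For $r\ge3$, this lowers the bound on $n$ in \cite{CGPW} from cubic to linear in $k$.

\begin{theorem}\label{thm:turan}
Let $k,r\ge2$ and $n\ge7r^3k$. Then $\ex(n,F_{k,r+1})=e(T_{n,r})+f(k)$. The edge extremal graphs are exactly the graphs obtained by adding an admissible graph with $f(k)$ edges inside one part of $T_{n,r}$.
\end{theorem}

\paragraph{Proof overview.}
Our starting point, a heaviest vertex, is that of Chen, Li and Tang \cite{CLT} for books in graphs with $\lambda(G)>\sqrt{e(G)}$. They decompose the graph around a vertex of maximum Perron weight and express the spectral surplus exactly as a gain from inner edges minus a deficit. They then bound the gain by half of the weight of the missing pairs. Our three steps, for a partition into $r$ parts, loosely resemble these.

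First, the neighborhood of a heaviest vertex becomes $K_r$-free after deleting at most $rs$ vertices. Any vertex may be reattached to what remains, so an extremal graph has nearly equal weights and large minimum degree. This gives a partition $V_1,\dots,V_r$ satisfying a local condition that goes back to \cite{EFGG,CGPW}. No removal lemma is needed.

Second, let $Q_i$ be the Perron weight outside $V_i$, and write $\lambda x_w=Q_i(1+\varepsilon_w)$ for $w\in V_i$. With $N_i:=|V_i|+\sum_{w\in V_i}\varepsilon_w$, we have the identity (Theorem~\ref{thm:identity})
\[
\sum_{i=1}^r\frac{N_i}{\lambda+N_i}=1 .
\]
The surplus over a complete $r$-partite graph is therefore carried by the numbers $\varepsilon_w$. Each of them is the normalized weight of the inner neighbors of $w$ minus that of its missing neighbors.

Third, suppose that the parts other than $V_i$ have total matching number at least $s$. Then the edges inside $V_i$ number at most half of the missing pairs at $V_i$, and extremality removes them (Theorem~\ref{thm:half}). What is left is the possibility that several parts contain edges. In that case we show that $(\lambda-s)\sum_w\varepsilon_w\le2s^2+4s^2/\lambda$, while $H_k$ achieves almost $2f(k)\ge2s^2+s-1$. The error term is a small multiple of $s$ as soon as $\lambda$ is a large multiple of $s$. This is why a linear range suffices.

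\paragraph{Organization.}
Section~\ref{sec:walks} shows that $H_k$ is the best graph to place inside a part. Section~\ref{sec:structure} constructs the partition and proves Theorem~\ref{thm:turan}. Section~\ref{sec:spectral} proves Theorem~\ref{thm:main} and its corollaries, and Section~\ref{sec:conclusion} lists two remaining questions.

\section{Walks in admissible graphs}\label{sec:walks}

We use two classical results on matchings.

\begin{lemma}[Chv\'atal--Hanson \cite{CH}]\label{lem:CH}
Every admissible graph has at most $f(k)$ edges.
\end{lemma}

\begin{lemma}[Tutte--Berge, see \cite{LP}]\label{lem:TB}
Every graph $H$ has a vertex set $S$ such that $\nu(H)=|S|+\sum_C\lfloor|C|/2\rfloor$, where $C$ runs over the components of $H-S$.
\end{lemma}

Note that $2f(k)=2s^2+2s$ for even $s$, and $2f(k)=2s^2+s-1$ for odd $s$. The next lemma bounds a truncated degree sum.

\begin{lemma}\label{lem:trunc}
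If $\Delta(H)\le s$ and $b\ge0$ is real, then
\[
\sum_{w\in V(H)}\min\{d(w),b\}\le\nu(H)\max\{s+b,\,2b+2\}.
\]
\end{lemma}

\begin{proof}
Take $S$ from Lemma~\ref{lem:TB}. A vertex of $S$ contributes at most $b$. Let $C$ be a component of $H-S$ and $j=\lfloor|C|/2\rfloor$. A vertex $w\in C$ contributes at most $|N(w)\cap S|+\min\{2j,b\}$. The first terms add up to at most $s|S|$ over all components. The second terms add up over $C$ to at most $(2j+1)\min\{2j,b\}\le2jb+2j$. The lemma follows.
\end{proof}

For an admissible graph $H$ with adjacency matrix $A$ and for $\lambda>s$, we write
\[
\mu:=\lambda-s,\qquad R:=(\lambda I-A)^{-1}=\sum_{\ell\ge0}\frac{A^\ell}{\lambda^{\ell+1}},\qquad \bm d:=A\one,\qquad \bm p:=s\one-\bm d .
\]
The matrix $R$ is positive definite, and $R\ge I/\lambda$ entrywise.

\begin{lemma}\label{lem:formula}
We have $\mu\,c_H(\lambda)=2e(H)-\bm d^TR\bm p$. In particular, if $\lambda\ge27k$, then
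\begin{equation}\label{eq:ck}
2f(k)-\frac1{26}<2f(k)-\frac{s-1}{\mu}\le\mu\,c_k(\lambda)\le2f(k),
\end{equation}
and the last inequality is an equality for odd $k$.
\end{lemma}

\begin{proof}
Since $(\lambda I-A)\one=\mu\one+\bm p$, we get
\begin{equation}\label{eq:R1}
\mu R\one=\one-R\bm p .
\end{equation}
The formula follows because $c_H(\lambda)=\bm d^TR\one$. Now take $H=H_k$. For odd $k$, we have $\bm p=0$. For even $k$, the vector $\bm p$ is the unit vector $\bm e_0$ at $w_0$. By \eqref{eq:R1}, every entry of $R\one$ is at most $1/\mu$. Hence $0\le\bm d^TR\bm p=(AR\one)_{w_0}\le(s-1)/\mu$.
\end{proof}

For $\lambda$ sufficiently large in terms of $k$, the following statement is essentially contained in \cite{ZLX}. We need it when $\lambda$ is linear in $k$, where the walk counts cannot simply be compared one length at a time.

\begin{theorem}\label{thm:walks}
If $\lambda\ge27k$ and $H$ is admissible, then $c_H(\lambda)\le c_k(\lambda)$. Equality holds only if $H=H_k$, up to isolated vertices.
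\end{theorem}

\begin{proof}
Let $H$ maximize $c_H(\lambda)$ among the finitely many admissible graphs without isolated vertices. Lemmas~\ref{lem:CH} and~\ref{lem:formula} give $e(H)=f(k)$ and
\begin{equation}\label{eq:defect}
\frac{\bm d^T\bm p}{\lambda}\le\bm d^TR\bm p\le\begin{cases}0&\text{if $k$ is odd},\\ (s-1)/\mu&\text{if $k$ is even}.\end{cases}
\end{equation}

Suppose that $k$ is odd. Then $H$ is $s$-regular on $2k$ vertices and has no perfect matching. By Lemma~\ref{lem:TB}, there is a set $S$ such that $H-S$ has at least $|S|+2$ components. A component with $j\le s$ vertices sends at least $j(s-j+1)\ge s$ edges to $S$, so there are at most $|S|$ such components. Thus two components have at least $k$ vertices each, and $H=H_k$. If $k=2$, then $H$ is a single edge, as required.

From now on, let $k\ge4$ be even. Each vertex of degree less than $s$ contributes at least $s-1$ to $\bm d^T\bm p$. Since $\lambda<2\mu$, there is at most one such vertex by \eqref{eq:defect}. As $2f(k)=(2s+1)s-1$, the graph $H$ has $2s+1$ vertices, one vertex $w_0$ has degree $s-1$, and all others have degree $s$. Every graph with these degrees is admissible. Writing $R_{00}$ for the diagonal entry of $R$ at $w_0$, we get from \eqref{eq:R1} that
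\[
\bm d^TR\bm p=(s\one-\bm e_0)^TR\bm e_0=\frac{s(1-R_{00})}{\mu}-R_{00}.
\]
So $H$ maximizes $R_{00}$ among the graphs with these degrees.

Let $X:=N(w_0)$ and $Y:=V(H)\setminus(X\cup\{w_0\})$, so $|X|=s-1$ and $|Y|=s+1$. Let $\Gamma$ be the complement of $H[Y]$. Every $y\in Y$ has exactly $d_\Gamma(y)$ neighbors in $X$. The number of neighbors of $u\in X$ in $Y$ is one more than the number of its non-neighbors in $X\setminus\{u\}$.

\begin{claim}
The set $X$ is a clique.
\end{claim}

\begin{proof}[Proof of claim]
The number $R_{00}$ is the maximum of $2\bm e_0^T\bm z-\bm z^T(\lambda I-A)\bm z$ over real vectors $\bm z$, attained at $\bm z=R\bm e_0\ge0$. Fix this $\bm z$. It suffices to show that if $X$ is not a clique, then a degree-preserving change of $H$ increases $\sum_{uv\in E(H)}z_uz_v$.

Write $z_0:=z_{w_0}>0$, and let $Z$ be the largest entry of $\bm z$ on $X\cup Y$. The equation $\lambda\bm z=\bm e_0+A\bm z$ gives
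\[
z_u\ge z_0/\lambda\ \ (u\in X),\qquad Z\le z_0/\mu,\qquad z_y\le sZ/\lambda\ \ (y\in Y).
\]
Choose $v\in X$ with the most neighbors in $Y$. It has a non-neighbor $u\in X\setminus\{v\}$. Take a neighbor $y\in Y$ of $u$. Since $d_\Gamma(y)\ge1$, there is an edge $yy'$ of $\Gamma$.

If $vy'\in E(H)$, replace $uy,vy'$ by $uv,yy'$. Otherwise, take a neighbor $u'\in X$ of $y'$, and note that $u'\ne v$. By the choice of $v$, some $y''\in Y$ is adjacent to $v$ but not to $u'$. Replace $uy,u'y',vy''$ by $uv,yy',u'y''$. In both cases all degrees are preserved, the edge $uv$ is added, and at most three edges between $X$ and $Y$ are deleted. The sum therefore grows by at least
\[
\frac{z_0^2}{\lambda^2}-\frac{3s\,z_0^2}{\lambda\mu^2}>0. \qedhere
\]
\end{proof}

Now each $u\in X$ has a unique neighbor $y(u)\in Y$, and $\Gamma$ has $t:=(s-1)/2$ edges. The graph $\Gamma$ determines $H$ up to isomorphism, and $H=H_k$ exactly when the edges of $\Gamma$ form a star. It remains to show that the star is the unique best choice.

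Let $B$ be the adjacency matrix of $H-w_0$, and put $R':=(\lambda I-B)^{-1}$. By the Schur complement formula, $R_{00}=(\lambda-\one_X^TR'\one_X)^{-1}$. Let $\bm g$ be the degree vector of $\Gamma$, extended by zeros on $X$, and let $\bm\zeta:=\bm g-\one_X$. Then $B\one_X=(s-1)\one_X+\bm\zeta$, so $(\mu+1)R'\one_X=\one_X+R'\bm\zeta$. Using this twice gives
\[
(\mu+1)^2\,\one_X^TR'\one_X=\mu(s-1)+\bm\zeta^TR'\bm\zeta .
\]
Hence $\Gamma$ maximizes
\[
\Theta:=\lambda^2\bm\zeta^TR'\bm\zeta=\lambda\|\bm\zeta\|^2+\bm\zeta^TB\bm\zeta+\eta,\qquad \eta:=(B\bm\zeta)^TR'(B\bm\zeta).
\]
For $u\in X$ and $y\in Y$, we have
\[
(B\bm\zeta)_u=g_{y(u)}-2t+1,\qquad (B\bm\zeta)_y=2t-2g_y-\sum_{y'\in N_\Gamma(y)}g_{y'} .
\]
These $2s$ entries have absolute value at most $2t$, so $0\le\eta\le8st^2/\mu$. Put $P_1:=\sum_yg_y^2$ and $P_2:=2\sum_{yy'\in E(\Gamma)}g_yg_{y'}$. Then $\|\bm\zeta\|^2=P_1+2t$ and $\bm\zeta^TB\bm\zeta=8t^2-2t-3P_1-P_2$. Therefore
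\[
\Theta=C+(\lambda-3)P_1-P_2+\eta,
\]
where $C$ does not depend on $\Gamma$. Moreover, $P_1=t^2+t-2\pi$, where $\pi$ is the number of pairs of disjoint edges of $\Gamma$. For the star, $\pi=0$ and $P_2=2t^2$.

Suppose that $\pi\ge1$. At most four edges meet both edges of a given disjoint pair, so $\pi\ge\max\{1,t-5\}\ge t/6$. The value of $\Theta$ for the star then exceeds that for $\Gamma$ by at least
\[
\frac{(\lambda-3)t}{3}-2t^2-\frac{8st^2}{\mu}>0,
\]
since $t<s/2$ and $\lambda\ge27k$. If $\pi=0$ and $\Gamma$ is not a star, then its edges form a triangle, so $t=3$, $s=7$ and $P_2=24$. Here the star wins by at least $24-18-504/\mu>0$. Thus $H=H_k$.
\end{proof}

\section{The structure of extremal graphs}\label{sec:structure}

In this section and the next, $F:=F_{k,r+1}$, $n\ge7r^3k$ and $h:=n/r$. We treat both extremal problems together. Let $G$ be an $F$-free graph on an $n$-element set $V$, with weights $(x_v)_{v\in V}$ of one of the following two kinds.
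\begin{itemize}
\item $G$ is edge extremal, and all $x_v=1$.
\item $G$ is spectral extremal, and $\bm x$ is its Perron vector, scaled so that $\max_v x_v=1$. We write $\lambda=\lambda(G)$.
\end{itemize}
In the second case $G$ is connected, since adding an edge between two components creates no copy of $F$. Thus all weights are positive. Write $x(S):=\sum_{v\in S}x_v$. In both cases, using the Rayleigh quotient in the second, we have
\begin{equation}\label{eq:extremal}
\sum_{uv\in E(G')}x_ux_v\le\sum_{uv\in E(G)}x_ux_v\qquad\text{for every $F$-free graph $G'$ on $V$}.
\end{equation}

\subsection{A good partition}

We first look at a heaviest neighborhood. Reattaching a light vertex is a standard device in spectral extremal problems; see, e.g., \cite{CFTZ}.

\begin{lemma}\label{lem:degree}
The minimum degree of $G$ is at least $n-h-rk$, and all weights are at least $\frac{11}{12}$. In the spectral case, $\lambda>n-h-1\ge27k$.
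\end{lemma}

\begin{proof}
Let $v$ maximize $\Lambda:=x(N(v))$. Thus $\Lambda=\Delta(G)$ in the edge case, and $\Lambda=\lambda$ in the spectral case. Since $T_{n,r}$ is $F$-free, $\Lambda$ is at least the minimum degree of $T_{n,r}$. So $\Lambda>n-h-1\ge\max\{27k,3r^3k\}$.

The set $N(v)$ does not contain $k$ disjoint copies of $K_r$. Deleting a maximal family of disjoint copies leaves a $K_r$-free set $I$ with $x(I)\ge\Lambda-rs$. Given a vertex $u$, replace its neighborhood by $I\setminus\{u\}$. Then $u$ lies in no $K_{r+1}$, so the new graph is $F$-free. By \eqref{eq:extremal},
\[
d(u)\ge x(N(u))\ge\Lambda-rs-1>n-h-rk .
\]
In the spectral case, this also gives $x_u\ge1-rk/\lambda\ge\frac{11}{12}$.
\end{proof}

Following the approach of \cite{EFGG,CGPW}, call a partition $V_1,\dots,V_r$ of the vertex set of a graph \emph{good} if, for all $i$ and all $w\in V_i$,
\begin{equation}\label{eq:good}
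|N(w)\cap V_i|+\sum_{j\ne i}\nu\bigl(N(w)\cap V_j\bigr)\le s .
\end{equation}
Here $\nu(S)$ is the matching number of the subgraph induced by $S$.

\begin{lemma}\label{lem:good-free}
A graph with a good partition is $F$-free. In particular, $K(H;n_1,\dots,n_r)$ is $F$-free whenever $H$ is admissible.
\end{lemma}

\begin{proof}
Suppose that there is a copy of $F$ with center $w\in V_i$. Each of its $k$ cliques has two vertices in a common part. So each clique contains a neighbor of $w$ in $V_i$, or an edge inside $N(w)\cap V_j$ for some $j\ne i$. These $k$ vertices and edges are disjoint, contrary to \eqref{eq:good}.
\end{proof}

For the converse, we use the theorem of Andr\'asfai, Erd\H{o}s and S\'os \cite{AES}: for $r\ge3$, every $K_r$-free graph on $N$ vertices with minimum degree greater than $\frac{3r-7}{3r-4}N$ is $(r-1)$-colorable.

\begin{lemma}\label{lem:partition}
The graph $G$ has a good partition with $|V_i|\ge12k$ for all $i$.
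\end{lemma}

\begin{proof}
Put $\ell:=h+rk$. By Lemma~\ref{lem:degree}, every vertex has at most $\ell$ non-neighbors, counting itself. As in that lemma, each neighborhood $N(w)$ contains a $K_r$-free set $I_w$ with $|I_w|\ge(r-1)h-2rk$. Since $h>(3r+2)rk$, we have $3|I_w|>(3r-4)\ell$. Hence $G[I_w]$ is $(r-1)$-colorable; for $r=2$ this is trivial.

Let $U_1$ be a largest color class of some $I_w$, so $|U_1|\ge h-4k$. Pick $u\in U_1$, and let $U_2,\dots,U_r$ be the color classes of $I_u$. The sets $U_1,\dots,U_r$ are disjoint and independent, and they cover all but at most $(2r+4)k$ vertices. Put $\sigma_i:=\ell-|U_i|\ge0$ and $D:=3r^2k$. Then
\[
\sum_{i=1}^r\sigma_i\le(r^2+2r+4)k\le D,\qquad \ell\ge2D+(r+4)k .
\]
A vertex of $U_i$ has at most $\sigma_i$ non-neighbors outside $U_i$.

We claim that every vertex $w$ has at most $s$ neighbors in some $U_i$. Choose $i$ to maximize $|U_i\setminus N(w)|$. For $j\ne i$, we have
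\[
|N(w)\cap U_j|\ge\frac\ell2-\sigma_j\ge k+\sum_{l\ne j}\sigma_l .
\]
If $w$ had $k$ neighbors in $U_i$, we could extend them greedily to $k$ disjoint copies of $K_r$ in $N(w)$, using one vertex of each $U_j$ per copy. Indeed, each choice in $U_j$ must avoid at most $\sum_{l\ne j}\sigma_l$ non-neighbors and at most $k-1$ used vertices. This would give a copy of $F$, so the claim holds.

Extend $U_1,\dots,U_r$ to a partition $V_1,\dots,V_r$ by putting each remaining vertex in a part $V_i$ such that it has at most $s$ neighbors in $U_i$. Then $|V_i|\ge\ell-D\ge12k$. Every vertex of $V_i$ has at most $\sigma_i+k$ non-neighbors outside $U_i$.

Suppose that \eqref{eq:good} fails at $w\in V_i$. Then there are $k$ disjoint sets, each of which is a vertex of $N(w)\cap V_i$ or an edge inside some $N(w)\cap V_j$ with $j\ne i$. Together with $w$, each set forms a clique with two vertices in one part and at most one vertex in every other part. We extend these cliques to copies of $K_{r+1}$ one after another, adding a vertex of $U_l$ for each part $V_l$ not yet met. When we choose from $U_l$, the current clique has at most $r$ vertices, and they have at most $2D-\sigma_l+rk$ non-neighbors in $U_l$ in total. At most $2k$ vertices of $U_l$ belong to the other cliques. Since $|U_l|=\ell-\sigma_l>2D-\sigma_l+rk+2k$, a choice is always available. We obtain a copy of $F$, a contradiction.
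\end{proof}

\subsection{Inner edges and missing pairs}

Fix a partition as in Lemma~\ref{lem:partition}. An edge is \emph{inner} if it lies within a part, and a non-adjacent pair is \emph{missing} if its vertices lie in different parts. For $w\in V_i$, put
\[
a(w):=|N(w)\cap V_i|,\qquad M(w):=V\setminus(V_i\cup N(w)),\qquad m(w):=|M(w)| .
\]
Also put $\nu_i:=\nu(V_i)$, $\nu:=\sum_i\nu_i$ and $o_i:=\nu-\nu_i$. Deleting a vertex lowers a matching number by at most one. Hence \eqref{eq:good} implies
\begin{equation}\label{eq:local}
a(w)\le s\qquad\text{and}\qquad m(w)\ge a(w)+o_i-s\qquad(w\in V_i).
\end{equation}
The next result plays the role of the half-missing-weights estimate in \cite{CLT}.

\begin{theorem}\label{thm:half}
For every $i$, we have $o_i\le s$. If $o_i=s$, then $V_i$ is independent.
\end{theorem}

\begin{proof}
Suppose that $z:=o_i-s\ge0$. By \eqref{eq:local}, the number $M_i$ of missing pairs meeting $V_i$ satisfies
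\begin{equation}\label{eq:half}
M_i\ge2e(G[V_i])+z|V_i| .
\end{equation}
Take maximum matchings in the other parts, and choose $z$ of their $o_i$ edges. Delete all inner edges at the $2z$ endpoints; there are at most $2sz$ of them. The matching numbers of the other parts now add up to at most $s$, since any matching in what remains extends by the $z$ chosen edges. Next, delete all edges inside $V_i$, and add all missing pairs meeting $V_i$.

The partition is good for the new graph. At a vertex of $V_i$, the left side of \eqref{eq:good} is at most $s$ by construction. At any other vertex, no term has increased. So Lemma~\ref{lem:good-free} and \eqref{eq:extremal} apply. Every product of two weights lies in $[\frac56,1]$, and therefore $\frac56M_i\le e(G[V_i])+2sz$. Together with \eqref{eq:half} and $|V_i|\ge12k$, this forces $z=0$ and $e(G[V_i])=0$.
\end{proof}

\begin{lemma}\label{lem:spread}
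Suppose that at least two parts contain an edge. Then $s\ge2$, and for every $\theta\ge0$,
\[
\sum_{i=1}^r\sum_{w\in V_i}\min\{a(w),\,s-o_i+\theta\}\le2s^2+4s\theta .
\]
\end{lemma}

\begin{proof}
We have $o_i\ge1$ for all $i$. By Theorem~\ref{thm:half}, $o_i\le s$ for all $i$, and $o_i\le s-1$ whenever $\nu_i\ge1$. In particular, $s\ge2$ and $\nu\le o_1+o_2\le2s$. By Lemma~\ref{lem:trunc}, the double sum is at most
\[
\Sigma+2\theta\nu,\qquad\text{where}\quad\Sigma:=\sum_{i=1}^r\nu_i\max\{2s-o_i,\,2s-2o_i+2\}.
\]
It suffices to prove $\Sigma\le2s^2$. If $\nu\le s$, this holds because each maximum is at most $2s$.

Let $\nu>s$. Then $\nu_i=\nu-o_i\ge1$ for all $i$. Hence $o_i\le s-1$, and so $\nu_i\ge2$, for all $i$. It follows that all $o_i\ge2$, and each maximum equals $2s-o_i$. Using $\sum_i\nu_io_i\ge2\nu_1o_1$ and $\nu_1\le o_2\le s$, we obtain
\[
\Sigma\le2s(\nu_1+o_1)-2\nu_1o_1=2s^2-2(s-\nu_1)(s-o_1)\le2s^2 . \qedhere
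\]
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:turan}}]
The graphs described in the theorem are $F$-free by Lemma~\ref{lem:good-free}, and $H_k$ fits inside a part of $T_{n,r}$. So an edge extremal graph $G$ has at least $e(T_{n,r})+f(k)$ edges. On the other hand,
\[
e(G)=\sum_{i<j}|V_i||V_j|+\frac12\sum_{w\in V}\bigl(a(w)-m(w)\bigr),
\]
and $a(w)-m(w)\le\min\{a(w),s-o_i\}$ for $w\in V_i$ by \eqref{eq:local}. If two parts contained edges, Lemma~\ref{lem:spread} would give $s\ge2$ and $e(G)\le e(T_{n,r})+s^2<e(T_{n,r})+f(k)$. Hence all inner edges lie in one part, say $V_1$. The graph $G[V_1]$ is admissible, by \eqref{eq:local} and $\nu_1=o_2\le s$. Lemma~\ref{lem:CH} now gives $e(G)\le e(T_{n,r})+f(k)$. Equality requires balanced parts, no missing pair, and $e(G[V_1])=f(k)$.
\end{proof}

\section{The spectral extremal graphs}\label{sec:spectral}

\subsection{An identity for the spectral surplus}

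The following identity holds for every connected graph $G$ with Perron vector $\bm x$ and spectral radius $\lambda$, and every partition of its vertex set $V$ into $r\ge2$ nonempty parts. For $w\in V_i$, define
\[
Q_i:=x(V\setminus V_i),\qquad\varepsilon_w:=\frac{\lambda x_w}{Q_i}-1,\qquad\gamma_i:=\sum_{u\in V_i}\varepsilon_u,\qquad N_i:=|V_i|+\gamma_i .
\]

\begin{theorem}\label{thm:identity}
We have $\sum_{i=1}^r\frac{N_i}{\lambda+N_i}=1$. Moreover, for $w\in V_i$,
\begin{equation}\label{eq:eps}
\lambda\varepsilon_w=\sum_{u\in N(w)\cap V_i}(1+\varepsilon_u)-\frac{\lambda}{Q_i}\,x(M(w)).
\end{equation}
\end{theorem}

\begin{proof}
Summing $\lambda x_w=Q_i(1+\varepsilon_w)$ over $V_i$ gives $\lambda x(V_i)=N_i\,(x(V)-x(V_i))$. Thus $N_i/(\lambda+N_i)=x(V_i)/x(V)$, and these fractions add up to $1$. The eigenvalue equation at $w$ reads $Q_i\varepsilon_w=x(N(w)\cap V_i)-x(M(w))$. Multiplying it by $\lambda/Q_i$ gives \eqref{eq:eps}.
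\end{proof}

When no pair is missing, the identity reduces to a known walk expansion; see Zhang \cite{Zhang}. We record the form that we need.

\begin{lemma}\label{lem:Psi}
Let $K=K(H;n_1,\dots,n_r)$, where $H$ is admissible and all $n_i\ge2k$. For $t>s$, put
\[
\Psi_K(t):=\frac{n_1+c_H(t)}{t+n_1+c_H(t)}+\sum_{i=2}^r\frac{n_i}{t+n_i}.
\]
Then $\Psi_K$ is strictly decreasing, and $\Psi_K(\lambda(K))=1$.
\end{lemma}

\begin{proof}
Monotonicity holds because $(n_1+c_H(t))/t$ and $n_i/t$ are strictly decreasing. Put $t=\lambda(K)\ge2k$, and apply Theorem~\ref{thm:identity} to $K$. By \eqref{eq:eps}, $\varepsilon_w=0$ outside $V_1$. On $V_1$, the same equation gives $\one+\bm\varepsilon=t(tI-A)^{-1}\one$, where $A$ is the adjacency matrix of $K[V_1]$. Hence $\gamma_1=c_H(t)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $G$ be spectral extremal, with the partition from Section~\ref{sec:structure}. Put $\varphi(t):=t/(\lambda+t)$, which is increasing and strictly concave for $t\ge0$. By Lemmas~\ref{lem:good-free} and~\ref{lem:Psi},
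\begin{equation}\label{eq:compare}
\Psi_K(\lambda)\le1\quad\text{for every $n$-vertex graph $K$ as in Lemma~\ref{lem:Psi}}.
\end{equation}

\begin{lemma}\label{lem:eps}
For every $i$ and every $w\in V_i$,
\[
0\le(\lambda-s)\,\varepsilon_w\le\min\Bigl\{a(w),\ s-o_i+\frac s\lambda\Bigr\}.
\]
\end{lemma}

\begin{proof}
Take any vertex $u$. Delete its edges, move it to $V_i$ if it is not already there, and join it to all vertices of the other parts. The new partition is good: \eqref{eq:good} holds at $u$ because $o_i\le s$, and it persists elsewhere because $u$ lies in no inner edge. So \eqref{eq:extremal} gives $\lambda x_u\ge x(V\setminus(V_i\cup\{u\}))$. For $u\in V_i$, this says that $\varepsilon_u\ge0$. For $u\notin V_i$, it says that $x_u\ge Q_i/(\lambda+1)$.

Let $\varepsilon_*:=\max_{w\in V_i}\varepsilon_w$. By \eqref{eq:eps}, every $w\in V_i$ satisfies
\begin{equation}\label{eq:eps-bound}
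\lambda\varepsilon_w\le a(w)(1+\varepsilon_*)-\frac{\lambda}{\lambda+1}\,m(w).
\end{equation}
Apply this at a vertex attaining $\varepsilon_*$, and substitute $m(w)\ge a(w)+o_i-s$. The resulting bound is increasing in $a(w)$, and $a(w)\le s$. Hence
\[
(\lambda-s)\varepsilon_*\le s-\frac{\lambda}{\lambda+1}\,o_i\le s-o_i+\frac s\lambda .
\]
The first inequality also gives $1+\varepsilon_*\le\lambda/(\lambda-s)$. Putting this into \eqref{eq:eps-bound} yields $(\lambda-s)\varepsilon_w\le a(w)$.
\end{proof}

Next we bound the total surplus from below. The part sizes are integers, and a direct use of Jensen's inequality would lose too much when $r$ is large. We compare $\varphi$ with a chord instead.

\begin{lemma}\label{lem:chord}
The total surplus $\gamma:=\sum_i\gamma_i$ satisfies $(1+\frac1\lambda)\gamma\ge c_k(\lambda)$.
\end{lemma}

\begin{proof}
Write $c:=c_k(\lambda)$, and note that $c<k$ by \eqref{eq:ck}. Let $q:=\lfloor(n+\lfloor c\rfloor)/r\rfloor$. Split $n+\lfloor c\rfloor$ as $q+n_2'+\dots+n_r'$ with all $n_i'\in\{q,q+1\}$. Then
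\[
K:=K(H_k;\,q-\lfloor c\rfloor,\,n_2',\dots,n_r')
\]
has $n$ vertices, and all its parts have size at least $2k$.

Let $L(t)=\alpha+\beta t$ be the affine function that agrees with $\varphi$ at $q$ and $q+1$. By concavity, $\varphi\ge L$ on $[q,q+1]$, and $\varphi\le L$ outside $(q,q+1)$. The numbers $q-\lfloor c\rfloor+c,\,n_2',\dots,n_r'$ all lie in $[q,q+1]$. So \eqref{eq:compare} gives
\begin{equation}\label{eq:chord}
1\ge\Psi_K(\lambda)\ge r\alpha+\beta(n+c).
\end{equation}

We claim that $\varphi(N_i)\le L(N_i)+\beta\gamma_i/\lambda$ for every $i$. Since $\gamma_i\ge0$, this is clear unless $q<N_i<q+1$. In that case the integer $|V_i|$ is at most $q$, so $N_i-q\le\gamma_i$. We have $\beta=\frac{\lambda}{(\lambda+q)(\lambda+q+1)}$ and $\varphi'(q)=\beta\bigl(1+\frac1{\lambda+q}\bigr)$. Hence
\[
\varphi(N_i)-L(N_i)\le(\varphi'(q)-\beta)(N_i-q)\le\frac{\beta\gamma_i}{\lambda},
\]
as claimed. Theorem~\ref{thm:identity} now gives $1=\sum_i\varphi(N_i)\le r\alpha+\beta\bigl(n+(1+\frac1\lambda)\gamma\bigr)$. Comparing this with \eqref{eq:chord} proves the lemma.
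\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
Suppose that at least two parts contain an edge. Lemma~\ref{lem:eps} and Lemma~\ref{lem:spread}, with $\theta=s/\lambda$, give $s\ge2$ and $(\lambda-s)\gamma\le2s^2+4s^2/\lambda$. Combining this with Lemma~\ref{lem:chord} and \eqref{eq:ck}, we get
\[
2f(k)-\frac1{26}\le\Bigl(1+\frac1\lambda\Bigr)\Bigl(2s^2+\frac{4s^2}\lambda\Bigr)\le2s^2+\frac{7s^2}{\lambda}\le2s^2+\frac{7s}{27}.
\]
This is impossible, since $2f(k)\ge2s^2+s-1$ and $s\ge2$.

So all inner edges lie in one part, say $V_1$. The graph $H:=G[V_1]$ is admissible, by \eqref{eq:local} and $\nu_1=o_2\le s$. Write $n_i:=|V_i|\ge12k$. Then $G$ is a subgraph of the $F$-free graph $K(H;n_1,\dots,n_r)$, and \eqref{eq:extremal} shows that the two graphs are equal. In particular, $\Psi_G(\lambda)=1$.

Applying \eqref{eq:compare} to $K(H_k;n_1,\dots,n_r)$ gives $c_k(\lambda)\le c_H(\lambda)$. Hence $H=H_k$ up to isolated vertices, by Theorem~\ref{thm:walks}. Now $N_1=n_1+c_k(\lambda)$, and $N_i=n_i$ for $i\ge2$. If $N_i>N_j+1$, then decreasing $n_i$ and increasing $n_j$ by one would increase $\Psi_G(\lambda)$, by strict concavity. This contradicts \eqref{eq:compare}. So $G$ has the stated form.

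Conversely, let $G'=K(H_k;n_1',\dots,n_r')$ satisfy the conditions of the theorem. Put $\lambda':=\lambda(G')$ and $\psi(t):=t/(\lambda'+t)$. Let $N_1':=n_1'+c_k(\lambda')$, and $N_i':=n_i'$ for $i\ge2$. Since these numbers differ by at most $1$, concavity provides a number $\beta'$ with
\[
\psi(N_i'+1)-\psi(N_i')\le\beta'\le\psi(N_i')-\psi(N_i'-1)\qquad\text{for all }i.
\]
The differences $n_i-n_i'$ are integers, so $\psi(N_i'+n_i-n_i')\le\psi(N_i')+\beta'(n_i-n_i')$. Summing over $i$ gives $\Psi_G(\lambda')\le\Psi_{G'}(\lambda')=1$. Thus $\lambda\le\lambda'$ by Lemma~\ref{lem:Psi}, and $G'$ is spectral extremal.
\end{proof}

\subsection{Proofs of the corollaries}

By Theorem~\ref{thm:turan}, the graph $K(H_k;n_1,\dots,n_r)$ is edge extremal if and only if its part sizes differ by at most one.

\begin{proof}[{\bf Proof of Corollary~\ref{cor:general}}]
Let $G=K(H_k;n_1,\dots,n_r)$ be spectral extremal, and put $c:=c_k(\lambda(G))>0$.

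(a) By Lemma~\ref{lem:degree}, $\lambda(G)>2k^2-1>2f(k)+s$. So $c<1$ by \eqref{eq:ck}. Theorem~\ref{thm:main} then gives $n_j-n_1\in\{0,1\}$ for all $j$.

(b) Suppose that the parts are balanced. Then $c\le1+n_2-n_1\le2$. On the other hand,
\[
\lambda(G)\le\lambda(T_{n,r})+\lambda(H_k)\le\Bigl(1-\frac1r\Bigr)n+s\le k^2-2k+s .
\]
By \eqref{eq:ck}, we get $c\ge(2k^2-3k-1)/(k^2-2k)>2$, a contradiction.
\end{proof}

\begin{proof}[{\bf Proof of Corollary~\ref{cor:friend}}]
Let $j=1$ for even $n$, and $j=2$ for odd $n$. Put $p:=\lceil n/2\rceil$, $G_0:=K(H_k;\lfloor n/2\rfloor,p)$ and $\lambda_0:=\lambda(G_0)$. Since $c_k>0$, Theorem~\ref{thm:main} shows that $G_0$ is the only candidate with balanced parts. It also shows that $G_0$ is the unique spectral extremal graph if $c_k(\lambda_0)<j$, and is not spectral extremal if $c_k(\lambda_0)>j$.

For $r=2$, Lemma~\ref{lem:Psi} says that $\lambda_0$ is the root of the strictly increasing function
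\[
\Phi(t):=t^2-p\bigl(\lfloor n/2\rfloor+c_k(t)\bigr).
\]
Let $\rho:=\sqrt{p(p+1)}$. Since $\lfloor n/2\rfloor+j=p+1$, we have
\[
\rho^2-\lambda_0^2=p\bigl(j-c_k(\lambda_0)\bigr)\qquad\text{and}\qquad\Phi(\rho)=p\bigl(j-c_k(\rho)\bigr).
\]
Hence $j-c_k(\lambda_0)$ and $j-c_k(\rho)$ have the same sign.

Note that $27k\le p<\rho<p+\frac12$, and that $2f(k)/j$ is an integer. If $p\ge s+2f(k)/j$, then $c_k(\rho)<j$ by \eqref{eq:ck}. Otherwise, $j(\rho-s)<2f(k)-\frac12$, and \eqref{eq:ck} gives $c_k(\rho)>j$. The inequality $p\ge s+2f(k)/j$ is exactly the condition in the corollary.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

We determined the spectral extremal graphs and the Tur\'an number of $F_{k,r+1}$ for all $n\ge7r^3k$. In this range, both problems are solved by a complete $r$-partite graph with $f(k)$ edges added inside one part. The two problems choose the same part sizes only from an order of about $k^2$ onwards. Two questions are left open by our results.

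\paragraph{The constant in the linear range.}
We did not optimize the factor $7r^3$. It comes mainly from Lemma~\ref{lem:partition}. The later arguments only need the parts and the spectral radius to be large absolute multiples of $k$, and the weights to be nearly equal. A better constant for $r=2$ would also locate the last failure of the theorem of \cite{CFTZ} for $3\le k\le14$, where Corollary~\ref{cor:friend} only shows that it occurs below $56k$.

\begin{problem}
For each $r\ge2$, find the infimum of the constants $C_r$ such that the conclusion of Theorem~\ref{thm:main} holds for all large $k$ and all $n\ge C_rk$. Is $C_r=O(r)$?
\end{problem}

\paragraph{Other forbidden graphs of growing size.}
Theorem~\ref{thm:identity} does not depend on the forbidden graph. It suggests that whenever the edge extremal graphs are Tur\'an graphs with $a$ edges added inside one part, the spectral extremal graphs become unbalanced once $n$ is small compared with $a$. We have proved this only for intersecting cliques. It would be interesting to find the corresponding threshold for the other graphs covered by the theorem of Wang, Kang and Xue \cite{WKX}, such as intersecting odd cycles.

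\end{document}
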